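\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp estimates for eigenvalues of localization operators on arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1\ge\lambda_2\ge\ldots$ be the eigenvalues of the time-frequency localization operator for arbitrary measurable sets $A,B\subset\R^d$ with $c=|A||B|\ge 2$. We prove that $\prod_n(1-\lambda_n)\ge\exp(-Cc^{1+1/d})$. Thus the exponent $c^{1/d}$, conjectured for the first eigenvalue in the multidimensional Nazarov uncertainty principle, is correct in every dimension for all $n\ge\eps c$. We also find how the exponent decreases towards the plunge region: for $\eps c\le n\le c-c^{1-1/d}\log^2c$ and large $c$, the largest possible value of $-\log(1-\lambda_n)$ has order $(c-n)/(c^{1-1/d}\log\frac{2c}{c-n})$. For two intervals this is a recent theorem of Kulikov. We obtain a similar estimate after the plunge region, and the lower bound $c^{1-1/d}\log c$ for the entanglement entropy of free fermions. None of the constants depends on the sets.
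\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction and main results}
\subsection{Time-frequency localization operator}
Let $P_A$ be multiplication by $\chi_A$ and let $Q_B=\F^{-1}P_B\F$, where $\F f(\xi)=\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. Throughout, $A,B\subset\R^d$ have finite positive measure and $c=|A||B|$. The operator $S_{A,B}=P_AQ_BP_A$ has trace $c$ and eigenvalues
$$1>\lambda_1(A,B)\ge\lambda_2(A,B)\ge\ldots\ge0,$$
the strict inequality being the theorem of Benedicks \cite{Ben} and Amrein--Berthier \cite{AB}. The eigenvalues are unchanged if we translate either set, swap the sets, or pass to $(wA,w^{-1}B)$.

For two intervals the eigenvalues fall from $1$ to $0$ within about $\log c$ indices of $n=c$, as shown by Landau and Widom \cite{LW}. Kulikov determined how close they are to $1$ before this plunge region.

\begin{theorem}[\cite{Kul}]\label{Kulikov}
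There are $c_0,\eta,\kappa>0$ such that for intervals $A,B\subset\R$ with $c>c_0$ and for $n<c-\log^2c$
$$\exp\left(-\kappa\frac{c-n}{\log\frac{2c}{c-n}}\right)<1-\lambda_n(A,B)<\exp\left(-\eta\frac{c-n}{\log\frac{2c}{c-n}}\right).$$
\end{theorem}

For dilates of fixed regular sets in $\R^d$, the number of eigenvalues above a fixed threshold has two-term asymptotics \cite{Sob}. Kulikov and Dam Larsen \cite{KDL} gave estimates uniform in the threshold, from both sides for boxes and from above when the boundaries have finite Minkowski content. Azimifard \cite{Azi} removed an extra logarithm from the latter bound.

Upper bounds on the width of the plunge region require regularity. The opposite bounds are uncertainty principles, and one can hope that they hold for all sets. The main result of this kind concerns the first eigenvalue. It is due to Nazarov for $d=1$ and to Jaming for $d\ge2$.

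\begin{theorem}[\cite{Naz1,Jam}]\label{NJ}
For all $A,B\subset\R^d$ we have $1-\lambda_1(A,B)\ge C^{-1}e^{-Cc}$, where $C=C(d)$.
\end{theorem}

The example of balls leads to the conjecture that $e^{-Cc}$ can be replaced by $e^{-Cc^{1/d}}$, and Jaming's estimates give this when one of the sets is convex, see \cite{Jam}. So Theorem \ref{NJ} leaves two things to be desired as an estimate of $\lambda_n$: its exponent does not reflect the dimension, and it does not improve as $n$ approaches $c$.

\subsection{Arbitrary sets}
Our first result is the conjectured inequality on average, in all dimensions.

\begin{theorem}\label{det}
There is $C=C(d)$ such that for all $A,B\subset\R^d$
$$\prod_{n=1}^\infty(1-\lambda_n(A,B))\ge\exp\left(-Cc\,(1+c^{1/d})\right).$$
In particular, $1-\lambda_n(A,B)\ge\exp\left(-2C\frac cn\,c^{1/d}\right)$ for all $n$ if $c\ge1$.
\end{theorem}

Next, the first inequality of Theorem \ref{Kulikov}, including its logarithm, holds for arbitrary sets in all dimensions. It also has a counterpart for $n>c$.

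\begin{theorem}\label{before}
For all $d\ge1$ and $\eps>0$ there are $\eta,\kappa>0$ such that for all $A,B\subset\R^d$ with $c\ge2$ and all $\eps c\le n<c$
$$1-\lambda_n\ge\frac1n\sum_{j\le n}(1-\lambda_j)\ge\eta\,\frac{\log c}{c^{1/d}}\exp\left(-\kappa\frac{c-n}{c^{1-1/d}\log\frac{2c}{c-n}}\right).$$
\end{theorem}

\begin{theorem}\label{after}
For all $d\ge1$ there are $\eta,\kappa>0$ such that for all $A,B\subset\R^d$ with $c\ge2$ and all $c<n\le2c$
$$\sum_{j>n}\lambda_j\ge\eta\,c^{1-1/d}\log c\,\exp\left(-\kappa\frac{n-c}{c^{1-1/d}\log\frac{2c}{n-c}}\right).$$
\end{theorem}

The eigenvalues for two cubes are products of one-dimensional ones, so $\lambda_n([0,r]^d,[0,1]^d)\ge\lambda_m([0,r],[0,1])^d$ with $m=\lceil n^{1/d}\rceil$. By Theorem \ref{Kulikov}, this shows that the exponents in Theorems \ref{det} and \ref{before} are sharp: for large $c$
\begin{equation}\label{extremal}
\sup_{|A||B|=c}\log\frac1{1-\lambda_n(A,B)}\asymp_{d,\eps}\frac{c-n}{c^{1-1/d}\log\frac{2c}{c-n}},\qquad \eps c\le n\le c-c^{1-1/d}\log^2c.
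\end{equation}

\begin{remark}
For $d=1$, Theorem \ref{NJ} allows us to drop the condition $n\ge\eps c$. For $d\ge2$ and $n=o(c)$ our exponent exceeds the conjectured one by the factor $c/n$. In particular, we do not prove the conjecture for $\lambda_1$ itself.
\end{remark}

\begin{remark}
Remove from $[0,r]^d$ a periodic set of density $\theta$, and keep $B=[0,1]^d$. As the period tends to zero, the eigenvalues tend to $1-\theta$ times those of the cubes. For $\theta=Cr^{-1}\log^2r$ we get $1-\lambda_n\le2\theta$ for all $n\le c$, so the factor $c^{-1/d}$ in Theorem \ref{before} is necessary. Taking $\theta$ close to $1$, we can make $\lambda_1$ arbitrarily small with $c$ fixed. This is why Theorem \ref{after} deals with the whole tail.
\end{remark}

For $n$ near $c$, both theorems come from one inequality. For $t\in\R$ put
$$\vartheta_t(\lambda)=\log(1-\lambda+\lambda e^t)-t\lambda,\qquad F_t(A,B)=\sum_n\vartheta_t(\lambda_n)=\log\det(1+(e^t-1)S_{A,B})-tc.$$
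This is the logarithm of $\E e^{t(X-c)}$, where $X$ is the number of points in $A$ of the determinantal process with kernel $Q_B$. In the same language, Theorem \ref{det} bounds the probability that $X=0$.

\begin{theorem}\label{gen}
There is $\eta=\eta(d)>0$ such that for all $A,B\subset\R^d$ and $|t|\ge1$
$$F_t(A,B)\ge\eta\,t^2c^{1-1/d}\log\left(1+\frac{c^{1/d}}{|t|}\right).$$
\end{theorem}

Since $\vartheta_1(\lambda)\le2\lambda(1-\lambda)\le-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$, the case $t=1$ gives the following.

\begin{corollary}
For all $A,B\subset\R^d$
$$-\sum_n\big(\lambda_n\log\lambda_n+(1-\lambda_n)\log(1-\lambda_n)\big)\ge2\tr(S_{A,B}-S_{A,B}^2)\ge\eta\,c^{1-1/d}\log(1+c^{1/d}).$$
\end{corollary}

The left-hand side is the entanglement entropy of the region $A$ for free fermions with Fermi sea $B$. Lower bounds of this order were known for dilates of a fixed regular region, with constants depending on the sets \cite{GK,Wol,FZ}.

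\subsection{Proof strategy}
We work with determinants instead of individual eigenvalues, because the logarithm of a principal minor of a positive operator is a submodular function of the set. This is the classical Hadamard--Fischer inequality. Together with translation invariance, it lets us replace $A$ by unions and intersections of its translates, and by level sets of any convolution $\chi_A*\mu$. The passage to level sets is that of Choquet and Lov\'asz \cite{Lov}, and translates are used in a similar spirit in \cite{AB} and \cite{Ham}. If $\mu$ is the Haar measure of a lattice, the operator splits into operators on the circle. If it is the Haar measure of a subspace, we get operators in a lower dimension.

For Theorem \ref{det} we group the one-dimensional sections of $A$ by their measure. For each group, the frequencies over which $B$ has large sections are few, and we handle them with Nazarov's random periodization \cite{Naz1}. The other frequencies are handled by induction on $d$. Playing sections against projections in this way resembles Meshulam's argument for finite groups \cite{Mes}.

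Theorem \ref{gen} reduces to $d=1$, where there are two cases. If each set is dense in some fairly long interval, submodularity reduces the problem to two intervals, which supply the logarithm. Otherwise, the number of points of one of the sets on a suitable arithmetic progression fluctuates strongly. Periodization then produces many non-trivial subsets of the circle. Each contributes almost $t^2$, and their sum is far more than we need.

\subsection{Structure of the paper}
Section \ref{prelim} collects the tools. Section \ref{secdet} contains the proof of Theorem \ref{det}. In Sections \ref{secsub} and \ref{seccircle} we study $F_t$ and its analogue on the circle. We prove Theorem \ref{gen} in Section \ref{secgen}, and Theorems \ref{before} and \ref{after} in Section \ref{seceig}. Section \ref{secend} lists some questions. Constants in $\lesssim$ and $\gtrsim$ depend at most on $d$.

\section{Trigonometric polynomials and periodization}\label{prelim}
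Let $\T=\R/\Z$. We use two forms of Nazarov's version of the Tur\'an lemma.

\begin{theorem}[\cite{Naz1,Naz2}]
Let $p$ be a trigonometric polynomial with at most $N$ terms and let $D\subset\T$ have positive measure. Then $\sup_\T|p|\le(14/|D|)^{N-1}\sup_D|p|$. If $|D|\le\frac12$, then also $\int_\T|p|\le e^{CN|D|}\int_{\T\setminus D}|p|$ with an absolute constant $C$.
\end{theorem}

Applying the first inequality to the part of $D$ where $|p|^2$ is at most twice its mean over $D$, we get
\begin{equation}\label{turan1}
\int_D|p|^2\ge(|D|/28)^{2N}\int_\T|p|^2.
\end{equation}
Since $\|p\|_2\le\sqrt N\|p\|_1$, the second one gives, with an absolute $C_0\ge1$,
\begin{equation}\label{turan2}
\int_{\T\setminus D}|p|^2\ge N^{-1}e^{-C_0N|D|}\int_\T|p|^2,\qquad|D|\le\tfrac12.
\end{equation}
These will be combined with the elementary inequality
\begin{equation}\label{elem}
-\log(1-\lambda)\le\lambda\left(1+\log\frac1{1-\lambda}\right),\qquad0\le\lambda<1.
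\end{equation}

Next is the lattice averaging lemma of \cite{Naz1}. Let $\E_W$ denote the expectation over $w\in[W,2W]$ with density $(w\log2)^{-1}$. Note that $1/w$ has a distribution of the same form, with $1/(2W)$ in place of $W$. For $g\ge0$
\begin{equation}\label{lattice}
\frac1{4W}\int_{|s|\ge W}g(s)ds\le\E_W\sum_{k\ne0}g(kw)\le\frac2W\int_\R g(s)ds.
\end{equation}
Indeed, the middle term is $\int\frac{g(s)}{|s|\log2}\,m(|s|/W)ds$, where $m(z)$ counts the positive integers in $[z/2,z]$. We always have $m(z)\le z$, and $m(z)\ge z/4$ for $z\ge1$.

Finally, we need Berezin's inequality \cite{Ber}. Let $0\le T\le\gamma$, let $P$ be an orthogonal projection with $PTP$ compact, and let $g\ge0$ be continuous on $[0,\gamma]$ with $g(0)=0$. Then
\begin{equation}\label{berezin}
\tr g(PTP)\ge\tr Pg(T)P\ \text{ for concave }g,\qquad\tr g(PTP)\le\tr Pg(T)P\ \text{ for convex }g.
\end{equation}
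This is Jensen's inequality applied to each vector of an eigenbasis of $PTP$ in the range of $P$.

We will compute the right-hand side when $T$ acts on functions on $\R^k$ with values in a Hilbert space $H$, and $P$ is multiplication by $\chi_{[0,R)^k}$ for an integer $R$. If $T$ is a Fourier multiplier with operator-valued symbol $T_y$, then
\begin{equation}\label{fibre1}
\tr Pg(T)P=R^k\int_{\R^k}\tr g(T_y)dy,
\end{equation}
since $\sum_j|\hat e_j(y)|^2=R^k$ for any orthonormal basis $e_j$ of $L^2([0,R)^k)$. For $k=1$, consider also the unitary Bloch transform
$$f\mapsto f_\xi(x)=\sum_{m\in\Z}\hat f(m+\xi)e^{2\pi imx}=\sum_{n\in\Z}f(x+n)e^{-2\pi i\xi(x+n)},\qquad x\in\T,\ \xi\in[0,1).$$
It preserves multiplication by $1$-periodic functions, and it turns the multiplier with symbol $T_y$ into the multiplier on $\T$ with symbol $T_{m+\xi}$. For each $\xi$ it maps an orthonormal basis of $L^2([n,n+1);H)$ to one of $L^2(\T;H)$. Hence, if $(Tf)_\xi=T^{(\xi)}f_\xi$, then
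\begin{equation}\label{fibre2}
\tr Pg(T)P=R\int_0^1\tr g(T^{(\xi)})d\xi.
\end{equation}

\section{Proof of Theorem \ref{det}}\label{secdet}
Fix $\gamma<1$. For an operator $0\le T\le\gamma$ on some space $L^2(\Omega)$ and for $U\subset\Omega$ put
$$G(U;T)=-\log\det(1-P_UTP_U).$$
In all our uses $P_UTP_U$ is of trace class. The quantity $G$ is non-negative and increases with $U$ and with $T$. The operator $J_U=P_U(1-P_UTP_U)^{-1}P_U$ also increases with $U$, because
$$\langle J_Uf,f\rangle=\sup_{g\in L^2(U)}\big(2\operatorname{Re}\langle f,g\rangle-\langle(1-T)g,g\rangle\big).$$

Let $T^U$ be the compression of $T+TJ_UT$ to $L^2(\Omega\setminus U)$. Then $1-T^U$ is the Schur complement of $1-T$. Its quadratic form is $\inf_{g\in L^2(U)}\langle(1-T)(f+g),f+g\rangle$, so $0\le T^U\le\gamma$. For disjoint $U$ and $U'$, Schur's formula reads
\begin{equation}\label{schur}
G(U\cup U';T)=G(U;T)+G(U';T^U).
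\end{equation}
The last term increases with $U$. Therefore
\begin{gather}
G(U\cup U';T)\le G(U;T)+G(U';T^Z)\quad\text{if }U\subset Z,\ U'\cap Z=\emptyset,\label{chain}\\
G(U\cup U';T)+G(U\cap U';T)\ge G(U;T)+G(U';T)\quad\text{for all }U,U'.\label{super}
\end{gather}
If $T$ is of trace class, then
\begin{equation}\label{decrease}
G(\Omega\setminus U;T^U)\le G(\Omega;T),\qquad\tr T^U\le\tr T.
\end{equation}
The first inequality follows from \eqref{schur}. For the second, write $T$ in blocks with respect to $U$ and $\Omega\setminus U$. From $T^2\le T$ we get $T_{12}T_{21}\le T_{11}(1-T_{11})$, and so $\tr T_{21}(1-T_{11})^{-1}T_{12}\le\tr T_{11}$. Lastly, if $T=T'+T''$ with non-negative trace class summands, then
\begin{equation}\label{mixed}
G(U;T)-G(U;T')\le G(\Omega;T)-G(\Omega;T').
\end{equation}
Indeed, the derivative of $G(U;T'+sT'')$ in $s$ is $\tr(J_UT'')$, with $J_U$ built from $T'+sT''$, and it increases with $U$.

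Let $X\subset\R^{d-1}$, where $\R^0$ is a point of measure $1$. We call a measurable family $K=(K_y)_{y\in\R}$ of operators on $L^2(X)$ \emph{admissible} if $0\le K_y\le\gamma$ and $\int\tr K_y\,dy<\infty$. It acts on $L^2(\R\times X)$ as a Fourier multiplier in the first variable. For $U\subset X$ the families $K|_U=(P_UK_yP_U)$ on $U$ and $K^U=(K_y^U)$ on $X\setminus U$ are admissible, and the latter represents the operator $K^{\R\times U}$.

The \emph{rows} of a set $A\subset\R\times X$ are the sets $A_x=\{s:(s,x)\in A\}$. If all rows have measure at most $\alpha$, then
\begin{equation}\label{rowtrace}
\tr P_AKP_A\le\alpha\int\tr K_y\,dy.
\end{equation}
This is seen by integrating the squared modulus of the kernel $e^{-2\pi isy}K_y^{1/2}(x',x)\chi_A(s,x)$. The following estimate is the heart of the proof.

\begin{proposition}\label{rows}
Let $K$ be admissible and let $A\subset\R\times X$ be a bounded set whose rows have measure at most $\alpha$. Let $h\ge1$ and $V\subset\R$ satisfy $\alpha|V|\le h$. Then
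$$G(A;K)\le C\alpha\,\Xi(K),\qquad\text{where}\quad\Xi(K)=h\int_\R\tr K_y\,dy+\int_{\R\setminus V}G(X;K_y)dy.$$
The constant $C$ is absolute. In particular, it does not depend on $\gamma$.
\end{proposition}

\begin{proof}
Let $C_*$ be the best constant for the given $\gamma$. It is finite by \eqref{elem} and \eqref{rowtrace}. We will show that $C_*\le C_1+C_*/2$ with an absolute $C_1$. By scaling we may assume that $\alpha=1$.

Choose $w\in[32,64]$ at random as in \eqref{lattice}. With translations acting in the first variable, put
$$A'=A\cap\bigcup_{n\ge1}(A+nw),\qquad Z_R=\bigcup_{0\le n<R}(A+nw).$$
Applying \eqref{super} to $A$ and $Z_R+w$, we get $G(Z_{R+1};K)-G(Z_R;K)\ge G(A;K)-G(A';K)$. The set $Z_R$ lies within $R+O(1)$ periods of $A+w\Z$. We rescale the period to $1$, use \eqref{berezin} and \eqref{fibre2}, and let $R\to\infty$. This gives
\begin{equation}\label{step}
G(A;K)\le G(A';K)+\int_0^1G(E;K^{(\xi)})d\xi.
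\end{equation}
Here $E\subset\T\times X$ has rows of measure at most $1/w\le1/2$, and $K^{(\xi)}$ is the multiplier on $\T$ with symbol $K_{(m+\xi)/w}$, $m\in\Z$.

We start with the integral. Let $\Lambda$ be the set of $m$ with $(m+\xi)/w\in V$, let $N=\#\Lambda$, and let $T'$ be the part of $K^{(\xi)}$ with $m\in\Lambda$. The operator $T'$ is dominated by the projection onto the frequencies in $\Lambda$. Applying \eqref{turan1} to the complement of each row of $E$, we find $\|P_ET'P_E\|\le1-56^{-2N}$. By \eqref{elem}, $G(E;T')\le(1+9N)\tr T'$, and then \eqref{mixed} yields
$$G(E;K^{(\xi)})\le(1+9N)\tr K^{(\xi)}+\sum_{m\notin\Lambda}G(X;K_{(m+\xi)/w}).$$
Hence the integral in \eqref{step} is at most
$$w\int_\R(1+9N_w(y))\tr K_y\,dy+w\int_{\R\setminus V}G(X;K_y)dy,\qquad N_w(y)=\#\big(V\cap(y+w^{-1}\Z)\big).$$
By \eqref{lattice}, $\E N_w(y)\le1+128|V|\le129h$ for every $y$. So the expectation of the integral is at most $C_1\Xi(K)$.

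Now we turn to $A'$. For every $x$, again by \eqref{lattice},
$$\E|A'_x|\le\E\sum_{n\ge1}|A_x\cap(A_x+nw)|\le\frac{|A_x|^2}{16}\le\frac1{16}.$$
Thus each point belongs to the random set $U=\{x:|A'_x|>\frac14\}$ with probability at most $\frac14$. We split $A'$ into the rows in $U$ and the remaining rows. Then \eqref{chain} with $Z=\R\times U$ and the definition of $C_*$ give
$$G(A';K)\le C_*\Xi(K|_U)+\tfrac14C_*\Xi(K^U).$$
We have $\Xi(K^U)\le\Xi(K)$ by \eqref{decrease}. By \eqref{berezin}, $G(U;K_y)\le\tr P_U(-\log(1-K_y))$. This bound and $\tr P_UK_y$ are both linear in $\chi_U$, so $\E\,\Xi(K|_U)\le\frac14\Xi(K)$. Taking expectations in \eqref{step}, we obtain $G(A;K)\le(C_1+C_*/2)\,\Xi(K)$, as claimed.
\end{proof}

To prove Theorem \ref{det} it suffices to show that $G(A;\gamma Q_B)\lesssim c(1+c^{1/d})$ for bounded $A$. We can then exhaust a general $A$ by bounded sets and let $\gamma\to1$. Put $h=1+c^{1/d}$. For $d=1$ we apply Proposition \ref{rows} with $K_y=\gamma\chi_B(y)$, $\alpha=|A|$ and $V=B$.

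Let $d\ge2$ and assume the theorem in dimension $d-1$. Let $B_y=\{\xi\in\R^{d-1}:(y,\xi)\in B\}$. Choose a bounded $X$ with $A\subset\R\times X$, and let $K_y=\gamma P_XQ_{B_y}P_X$. For $j\in\Z$ define
$$U_j=\{x:|A_x|>2^j\},\qquad V_j=\{y:|B_y|>2^{j+1}|B|/h\},$$
and let $A^{(j)}$ be the union of the rows of $A$ with $x\in U_j\setminus U_{j+1}$. Adding these pieces in the order of decreasing $j$ and using \eqref{chain}, we get
$$G(A;\gamma Q_B)\le\sum_jG\big(A^{(j)};(K|_{U_j})^{U_{j+1}}\big).$$
Since $2^{j+1}|V_j|\le h$, Proposition \ref{rows} and \eqref{decrease} bound the $j$-th term by
$$C2^{j+1}\Big(h|U_j||B|+\int_{\R\setminus V_j}G(U_j;\gamma Q_{B_y})dy\Big).$$
For $y\notin V_j$ we have $|U_j||B_y|\le2^{-j}|A|\cdot2^{j+1}|B|/h\le2h^{d-1}$. So the induction hypothesis gives $G(U_j;\gamma Q_{B_y})\lesssim h|U_j||B_y|$. Therefore
$$G(A;\gamma Q_B)\lesssim h|B|\sum_j2^j|U_j|\le2h|A||B|,$$
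and Theorem \ref{det} is proved.

\section{Submodularity}\label{secsub}
The function $\vartheta_t(\lambda)$ is concave in $\lambda\in[0,1]$ and vanishes at both endpoints, so $F_t\ge0$. It vanishes to second order at $t=0$, and $\partial_t^2\vartheta_t(\lambda)$ lies between $e^{-|t|}\lambda(1-\lambda)$ and $e^{|t|}\lambda(1-\lambda)$. Hence $F_t/|t|$ increases with $|t|$ on each half-line, and
\begin{equation}\label{variance}
\vartheta_t(\lambda)\ge\tfrac16|t|\lambda(1-\lambda),\qquad|t|\ge1.
\end{equation}

For $E\subset\T$ and a finite $\Lambda\subset\Z$, let $Q_\Lambda$ be the projection onto the polynomials with frequencies in $\Lambda$, and put $F_t(E,\Lambda)=\tr\vartheta_t(Q_\Lambda P_EQ_\Lambda)$. Since $\vartheta_t(1-\lambda)=\vartheta_{-t}(\lambda)$, we have
\begin{equation}\label{complement}
F_t(\T\setminus E,\Lambda)=F_{-t}(E,\Lambda).
\end{equation}

\begin{lemma}\label{submod}
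Fix $t$ and $B$ and write $F(A)=F_t(A,B)$. Then
\begin{equation}\label{sub}
F(A\cup A')+F(A\cap A')\le F(A)+F(A'),
\end{equation}
and $F$ is Lipschitz with respect to the distance $|A\triangle A'|$. Both claims hold on the circle as well. Moreover, the functional $\tilde F(\phi)=\int_0^\infty F(\{\phi>u\})du$ is Lipschitz on non-negative functions in $L^1(\R^d)$, and for every finite positive measure $\mu$
\begin{equation}\label{conv}
\tilde F(\chi_A*\mu)\le\mu(\R^d)F(A).
\end{equation}
\end{lemma}

\begin{proof}
Put $T_A=Q_BP_AQ_B$ and $\zeta=e^t-1$, so that $F(A)=\log\det(1+\zeta T_A)-t|A||B|$. For $s,s'\in[0,1]$ the operator $M=1+\zeta(T_{A\cap A'}+sT_{A\setminus A'}+s'T_{A'\setminus A})$ is at least $\min(1,e^t)$, and
$$\partial_s\partial_{s'}\log\det M=-\zeta^2\tr(M^{-1}T_{A\setminus A'}M^{-1}T_{A'\setminus A})\le0.$$
Integrating over the square gives \eqref{sub}. Also $|\partial_s\log\det M|\le e^{|t|}|A\setminus A'||B|$, so $F$ is Lipschitz. Then so is $\tilde F$, since $\int_0^\infty|\{\phi>u\}\triangle\{\psi>u\}|du=\|\phi-\psi\|_1$.

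Take translates $A_1,\ldots,A_m$ of $A$ and repeatedly replace two neighbours by their union and intersection, as in bubble sort. We end with the sets $\{\sum_i\chi_{A_i}\ge j\}$, so \eqref{sub} gives $\tilde F(\sum_i\chi_{A_i})\le mF(A)$. The functional $\tilde F$ is homogeneous, and $\chi_A*\mu$ is an $L^1$-limit of functions of the form $\frac{\mu(\R^d)}m\sum_i\chi_{A_i}$. This proves \eqref{conv}.
\end{proof}

For $A\subset\R$ and $w>0$ let
$$Y_{A,w}(x)=\#\{n\in\Z:(x+n)/w\in A\},\qquad x\in\T.$$
This function has mean $w|A|$ and variance $\sigma_A^2(w)=w^2\sum_{k\ne0}|\hat\chi_A(kw)|^2$. By \eqref{lattice},
\begin{equation}\label{sigma}
\E_W\,\sigma_A^2(w)\le8W|A|.
\end{equation}

\begin{lemma}\label{fold}
(a) Let $A,B\subset\R$ and $w>0$. Put $E_j=\{Y_{A,w}\ge j\}$ and $\Lambda_\xi=\{m\in\Z:(m+\xi)w\in B\}$, so that $\#\Lambda_\xi=Y_{B,1/w}(\xi)$. Then
$$F_t(A,B)\ge\sum_{j\ge1}\int_0^1F_t(E_j,\Lambda_\xi)d\xi.$$
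(b) Let $A,B\subset\R^k\times\R^{d-k}$. Put $A_x=\{s:(s,x)\in A\}$, $a(x)=|A_x|$ and $B_y=\{\xi:(y,\xi)\in B\}$. Then
$$F_t(A,B)\ge\int_0^\infty\int_{\R^k}F_t(\{a>u\},B_y)\,dy\,du.$$
\end{lemma}

\begin{proof}
(a) By scaling we may take $w=1$. Let $\mu$ be the counting measure on $\{0,\ldots,R-1\}$. Then $\|\chi_A*\mu-Y_{A,1}\chi_{[0,R)}\|_1=o(R)$. This is clear for bounded $A$, and follows in general because both functions depend linearly on $\chi_A$ and have norm $R|A|$. By Lemma \ref{submod},
$$RF_t(A,B)+o(R)\ge\sum_jF_t\big((E_j+\Z)\cap[0,R),B\big).$$
By \eqref{berezin} and \eqref{fibre2} for $T=P_{E_j+\Z}Q_BP_{E_j+\Z}$, the $j$-th term is at least $R\int_0^1F_t(E_j,\Lambda_\xi)d\xi$. We divide by $R$ and let $R\to\infty$.

(b) Let $\mu$ be the Lebesgue measure on $[0,R)^k\times\{0\}$. Now $\chi_A*\mu$ differs from $\chi_{[0,R)^k}(s)a(x)$ by $o(R^k)$ in $L^1$. We conclude in the same way, using \eqref{fibre1} for the compression of $Q_B$ to $\R^k\times\{a>u\}$, whose symbol is $S_{\{a>u\},B_y}$.
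\end{proof}

\section{Estimates on the circle}\label{seccircle}
From now on $\tau=|t|\ge1$. We need a rough estimate for all sets and a sharp one for an arc.

\begin{lemma}\label{circle}
If $\#\Lambda=N$ and $\tau/N\le|E|\le1-\tau/N$, then $F_t(E,\Lambda)\gtrsim\tau^2/\log(N/\tau)$.
\end{lemma}

\begin{proof}
Put $L=\log(N/\tau)\ge\log2$. The function $I(s)=\inf_{|D|=s}F_t(D,\Lambda)$ is continuous by Lemma \ref{submod}. If $|D|=s$, then $|D\cap(D+z)|$ is continuous in $z$, equals $s$ at $z=0$ and has mean $s^2$. So it takes every value $s-u$ with $0\le u\le s-s^2$, and \eqref{sub} gives $I(s-u)+I(s+u)\le2I(s)$. Hence $I$ is concave. In view of \eqref{complement}, it is enough to find for each sign a number $s_\pm\le\tau/N$ such that $F_{\pm\tau}(D,\Lambda)\gtrsim\tau^2/L$ whenever $|D|=s_\pm$.

Let $C_2$ be a large absolute constant. If $\tau\le C_2L$, take $s_\pm=\frac1{2N}$. The eigenvalues of $Q_\Lambda P_DQ_\Lambda$ then sum to $\frac12$, and \eqref{variance} gives $F_{\pm\tau}\ge\tau/24\gtrsim\tau^2/L$. Assume from now on that $\tau>C_2L$.

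Take $s_-=\tau/(4C_0N)$. By \eqref{turan2}, every eigenvalue satisfies $1-\lambda\ge N^{-1}e^{-\tau/4}$. Also $1+\log N=1+L+\log\tau\le\tau/4$. By \eqref{elem}, $\vartheta_{-\tau}(\lambda)\ge\tau\lambda+\log(1-\lambda)\ge\tau\lambda/2$. Summing, we get $F_{-\tau}\ge\tau^2/(8C_0)$.

Take $s_+=m/(4N)$, where $m=\lfloor\tau/(C_2L)\rfloor\ge\tau/(2C_2L)$. Apply \eqref{turan1} to polynomials using $m$ fixed frequencies from $\Lambda$. By the min-max principle, at least $m$ eigenvalues are no smaller than $\exp(-2m\log(112N/m))$. For large $C_2$
$$2m\log\frac{112N}m\le\frac{2\tau}{C_2L}\big(L+\log(224C_2L)\big)\le\frac\tau2.$$
Since $\log(1-\lambda+\lambda e^\tau)\ge\max(0,\tau+\log\lambda)$, we get $F_\tau\ge m\tau/2-m\tau/4\gtrsim\tau^2/L$.
\end{proof}

\begin{lemma}\label{arc}
If $E=[0,\frac12]$ and $\Lambda$ consists of $N\ge\tau$ consecutive integers, then $F_t(E,\Lambda)\gtrsim\tau^2\log(N/\tau)$. Consequently, for intervals $I,J\subset\R$ with $|I||J|\ge\tau$ we have $F_t(I,J)\gtrsim\tau^2\log(|I||J|/\tau)$.
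\end{lemma}

\begin{proof}
The second claim follows from the first and Lemma \ref{fold}(a) with $w=1/(2|I|)$. By \eqref{complement} we may assume that $t>0$. By Heine's formula for Toeplitz determinants,
$$F_t(E,\Lambda)=\log\E\exp\Big(t\sum_j\chi_E(x_j)\Big)-\frac{tN}2,$$
where $(x_1,\ldots,x_N)\in\T^N$ has density $\frac1{N!}\prod_{j\ne k}|2\sin\pi(x_j-x_k)|$. This process has intensity $N$. Its two-point correlation function at $(x,x+z)$ is $N^2-\frac{\sin^2\pi Nz}{\sin^2\pi z}\in[0,N^2]$.

We use a change of variables in the manner of Johansson \cite{Joh}. Let $\Phi(x)=x+g(x)$, where $g$ is smooth, $1$-periodic and $|g'|\le\frac12$. Substituting $\Phi(x_j)$ for $x_j$ and applying Jensen's inequality, we get
$$F_t\ge tN\big(|\Phi^{-1}(E)|-\tfrac12\big)+N\int_\T\log(1+g')+\E\sum_{j\ne k}\log\left|\frac{\sin\pi(\Phi(x_j)-\Phi(x_k))}{\sin\pi(x_j-x_k)}\right|.$$
For $|z|\le\frac12$ the number $u=g(x+z)-g(x)$ satisfies $|u|\le|z|/2$. So Taylor's formula gives $\log\frac{\sin\pi(z+u)}{\sin\pi z}\ge\pi u\cot\pi z-Cu^2/z^2$. Also $\log(1+g')\ge g'-g'^2$. Both linear terms have zero integral in $x$, and by Parseval's identity
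$$F_t\ge tN\big(|\Phi^{-1}(E)|-\tfrac12\big)-N\|g'\|_2^2-CN^2\sum_k|k||\hat g(k)|^2.$$

With a small absolute $\delta>0$, and with the sums running over odd $k\in[1,N/t]$, put
$$g(x)=\frac{\delta t}N\sum\frac{\cos2\pi kx}k,\qquad\ell=\sum\frac1k\ge\max\left(1,\frac12\log\frac Nt\right).$$
Then $|g'|\le2\pi\delta$ and $\Phi(E)=[g(0),\frac12-g(0)]$. Hence $|\Phi^{-1}(E)|-\frac12\ge g(0)=\delta t\ell/N$. We arrive at $F_t\ge\delta t^2\ell-C\delta^2t-C\delta^2t^2\ell\ge\delta t^2\ell/2$.
\end{proof}

\section{Proof of Theorem \ref{gen}}\label{secgen}
We begin with two lemmas on subsets of the line, one for each of the cases described in the introduction.

\begin{lemma}\label{solid}
Let $A,B\subset\R$ and $\beta\ge1$. Suppose that $A$ fills at least half of some interval of length $|A|/\beta$. Then there is an interval $I$ with $|I|\gtrsim|A|/\beta^2$ and $F_t(I,B)\le40F_t(A,B)$.
\end{lemma}

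\begin{proof}
Rescale so that $|A|=\beta$, and let $\phi=\chi_A*e^{-\pi x^2}$. Then $\phi$ tends to $0$ at infinity, $|\phi''|\lesssim1$ and $\max\phi\ge\frac12e^{-\pi/4}>\frac15$. The set where $\phi\ge\frac1{10}$ and $|\phi'|\le\frac1{200\beta}$ has measure at most $10\beta$, so its image under $\phi$ has measure at most $\frac1{20}$. By \eqref{conv} there is $u\in(\frac1{10},\frac15)$ outside this image such that $U=\{\phi>u\}$ satisfies $F_t(U,B)\le20F_t(A,B)$.

The set $U$ is non-empty, open and bounded. Each of its components contains a zero of $\phi'$, while $|\phi'|>\frac1{200\beta}$ at the endpoints. So all components have length at least some $\ell\gtrsim1/\beta$. For $z=\sup U-\inf U-\ell$, the set $I=U\cap(U+z)$ is an interval of length $\ell$. By \eqref{sub}, $F_t(I,B)\le2F_t(U,B)$.
\end{proof}

\begin{lemma}\label{scattered}
Let $\alpha=|A|$ be large enough, and suppose that $A\subset\R$ fills at most half of every interval of length $\frac14$. Choose $w\in[1,2]$ at random as in \eqref{lattice}. Then with probability at least $\alpha^{-7}$ there are at least $\sqrt\alpha/5$ integers $j$ such that
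$$\alpha^{-9}\le|\{Y_{A,w}\ge j\}|\le1-\alpha^{-9}.$$
\end{lemma}

\begin{proof}
Write $Y_w=Y_{A,w}$. The function $\phi=\chi_A*4\chi_{[0,1/4]}$ is at most $\frac12$, so $\|\phi\|_2^2\le\alpha/2$. On $[-1,1]$ we have $|\hat\phi|^2\ge\frac45|\hat\chi_A|^2$. Hence $\int_{|s|\ge1}|\hat\chi_A|^2\ge3\alpha/8$, and \eqref{lattice} gives
\begin{equation}\label{bigvar}
\E_1\int_\T(Y_w-w\alpha)^2dx\ge\frac\alpha{11}.
\end{equation}

The main point is that this variance does not come from rare huge values of $Y_w$. If it did, each of the many finer progressions containing a rich one would be rich too, and their variance would violate \eqref{sigma}. To make this precise, put $L=\lceil\alpha^2\rceil$, $y=8L\alpha$ and
$$H=\E_1\int_{\{Y_w>y\}}Y_w(Y_w-1)dx.$$
Let $\mathcal N(x,v)=\{n:(x+n)/v\in A\}$. If $q$ is a positive integer and $v=qw$, then $Y_w(\frac{x+i}q)$ is the number of elements of $\mathcal N(x,v)$ congruent to $i$ modulo $q$. Therefore
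$$q\int_{\{Y_w>y\}}Y_w(Y_w-1)dx\le\int_{\{Y_v>y\}}\#\{(n,n')\in\mathcal N(x,v)^2:n\ne n',\ q\mid n-n'\}\,dx.$$
We integrate in $w$ and sum over $q\in(L,2L]$. Let $\nu(k)$ be the number of such $q$ dividing $k$. By the Cauchy--Schwarz inequality, $L^2H\lesssim\sqrt{H_1H_2}$, where
$$H_1=\int_L^{4L}\int_{\{Y_v>y\}}Y_v^2\,dx\frac{dv}v,\qquad H_2=\int_L^{4L}\int_0^1\sum_{n\ne n'\in\mathcal N(x,v)}\nu(n-n')^2\,dx\frac{dv}v.$$

In $H_1$ the threshold $y$ is at least twice the mean of $Y_v$. So $H_1\lesssim L\alpha$ by \eqref{sigma}. To estimate $H_2$, note that for all $z>0$
$$\sum_{1\le k\le z}\nu(k)^2\le z\sum_{q,q'}\frac{\gcd(q,q')}{qq'}\le\frac z{L^2}\sum_{m\le2L}m\Big(\frac{2L}m\Big)^2\lesssim z\log L.$$
Let $\rho(s)=|A\cap(A+s)|$, so that $\int\rho=\alpha^2$. Substituting $s=k/v$, we get
$$H_2=2\sum_{k\ge1}\nu(k)^2\int_L^{4L}\rho(k/v)dv\le8L\int_0^\infty\frac{\rho(s)}s\sum_{1\le k\le4Ls}\nu(k)^2ds\lesssim L^2\alpha^2\log L.$$
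Thus $H\lesssim\alpha^{3/2}\sqrt{(\log L)/L}=o(\alpha)$.

The set $\{Y_w>y\}$ contributes at most $2H$ to \eqref{bigvar}, and the set $\{|Y_w-w\alpha|<\sqrt\alpha/4\}$ contributes at most $\alpha/16$. Elsewhere the integrand is at most $y^2\lesssim\alpha^6$. So for large $\alpha$
$$\E_1\big|\{|Y_w-w\alpha|\ge\sqrt\alpha/4\}\big|\ge3\alpha^{-6}.$$
Hence, with probability at least $\alpha^{-6}$, one of the sets $\{Y_w\ge w\alpha+\sqrt\alpha/4\}$ and $\{Y_w\le w\alpha-\sqrt\alpha/4\}$ has measure at least $\alpha^{-6}$. By \eqref{sigma}, with probability at least $\alpha^{-6}-8\alpha^{-7}\ge\alpha^{-7}$ we have in addition $\sigma_A^2(w)\le\alpha^8$. Then Cantelli's inequality shows that both $\{Y_w<w\alpha+1\}$ and $\{Y_w>w\alpha-1\}$ have measure at least $(1+\alpha^8)^{-1}$. So either all integers $j\in[w\alpha+1,w\alpha+\sqrt\alpha/4]$ or all integers $j\in(w\alpha-\sqrt\alpha/4,w\alpha-1]$ have the required property.
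\end{proof}

We can now prove the theorem for $d=1$, that is,
\begin{equation}\label{oned}
F_t(A,B)\gtrsim\tau^2\log(1+c/\tau),\qquad A,B\subset\R.
\end{equation}
Suppose first that $M=c/\tau$ is at least a large absolute constant $M_0$, and put $\alpha=M^{1/20}$.

If both $A$ and $B$ satisfy the assumption of Lemma \ref{solid} with $\beta=4\alpha$, we apply it to each set in turn. We get intervals $I,J$ with $F_t(I,J)\le1600F_t(A,B)$ and $|I||J|/\tau\gtrsim M^{4/5}$. Then \eqref{oned} follows from Lemma \ref{arc}.

Otherwise, after swapping the sets and rescaling, $A$ is as in Lemma \ref{scattered} and $|B|=c/\alpha=\tau\alpha^{19}$. By \eqref{sigma}, the probability that $\sigma_B^2(1/w)>|B|^2/32$ is at most $128/|B|<\alpha^{-7}$. So we can fix $w$ for which this does not happen and the conclusion of Lemma \ref{scattered} holds. By Chebyshev's inequality, $N=\#\Lambda_\xi$ lies in $[\frac14|B|,\frac54|B|]$ for at least half of all $\xi$. For these $\xi$ we have $\tau/N\le\alpha^{-9}$ and $N/\tau\le M$. Lemmas \ref{fold}(a) and \ref{circle} give
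$$F_t(A,B)\gtrsim\sqrt\alpha\,\frac{\tau^2}{\log M}=\frac{M^{1/40}}{\log M}\,\tau^2\gtrsim\tau^2\log M.$$

If $c<M_0\tau$, it is enough to show that $F_t/\tau\gtrsim c$. Since $F_t/\tau$ increases with $\tau$, for $c\ge M_0$ this follows from the case $\tau=c/M_0$ just treated. For $c\le\frac12$ it follows from \eqref{variance}, because all eigenvalues are at most $\frac12$. For $\frac12<c<M_0$, choose $z$ by continuity so that $|A\cap(A+z)||B|=\frac12$, and use $F_t(A\cap(A+z),B)\le2F_t(A,B)$. This proves \eqref{oned}.

To pass to higher dimensions, fix $t$ and define the non-increasing function
$$\Psi_d(r)=\inf\left\{\frac{F_t(A,B)}{|A||B|}:A,B\subset\R^d,\ 0<|A||B|\le r^d\right\}.$$

\begin{lemma}\label{tensor}
We have $\Psi_d(r)\ge8^{1-d}\Psi_1(2^{d-1}r)$.
\end{lemma}

\begin{proof}
Let $d\ge2$ and $A,B\subset\R\times\R^{d-1}$ with $c\le r^d$. Put $a(x)=|A_x|$ and $b(y)=|B_y|$. Choose $(x,u)$ uniformly from $\{0<u<a(x)\}$ and, independently, $(y,v)$ uniformly from $\{0<v<b(y)\}$. Let
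$$c_1=|\{b>v\}|\,a(x),\qquad c_2=|\{a>u\}|\,b(y).$$
Lemma \ref{fold}(b) gives $F_t(A,B)/c\ge\E\Psi_{d-1}(c_2^{1/(d-1)})$. Swapping the two sets and the two factors of $\R^d$, we also get $F_t(A,B)/c\ge\E\Psi_1(c_1)$.

With probability $\frac14$ we have $u\ge a(x)/2$ and $v\ge b(y)/2$. Since $u|\{a>u\}|\le|A|$ and $v|\{b>v\}|\le|B|$, on this event $c_1c_2\le4c\le(2r)^d$. So one of the events $c_1\le2r$ and $c_2\le(2r)^{d-1}$ has probability at least $\frac18$. Hence $\Psi_d(r)\ge\frac18\min(\Psi_1(2r),\Psi_{d-1}(2r))$, and the lemma follows by induction.
\end{proof}

The function $c^{-1}\log(1+c/\tau)$ decreases in $c$, so \eqref{oned} says that $\Psi_1(r)\gtrsim\tau^2r^{-1}\log(1+r/\tau)$. By Lemma \ref{tensor} the same holds for $\Psi_d$. Taking $r=c^{1/d}$, we obtain Theorem \ref{gen}.

\section{Proofs of Theorems \ref{before} and \ref{after}}\label{seceig}
Put $r=c^{1/d}$ and $y=|c-n|/c$. For $n<c$ let $\Delta=\sum_{j\le n}(1-\lambda_j)$ and $t=-\tau$. For $n>c$ let $\Delta=\sum_{j>n}\lambda_j$ and $t=\tau$. The inequalities
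$$\log(1-\lambda+\lambda e^{-\tau})\le\min(0,-\tau+e^\tau(1-\lambda)),\qquad\log(1-\lambda+\lambda e^\tau)\le\min(\tau,e^\tau\lambda)$$
show that in both cases
\begin{equation}\label{transfer}
F_t(A,B)\le\tau yc+e^\tau\Delta.
\end{equation}

Let $\eta$ be the constant from Theorem \ref{gen}, and take $\tau=1+rs$ with $s=\frac{4y}{\eta\log(2/y)}$. There is $\delta=\delta(d)>0$ such that $s\le\sqrt{y/2}$ for $y\le\delta$. Since $s\log(1+1/s)$ is increasing, for such $y$
$$F_t(A,B)\ge\eta\tau c\,s\log(1+1/s)\ge2\tau yc.$$
Now \eqref{transfer} and Theorem \ref{gen} give
$$\Delta\ge\tfrac12e^{-\tau}F_t(A,B)\gtrsim r^{d-1}\log(1+r)\,e^{-rs}.$$
This proves both theorems for $y\le\delta$.

If $\eps c\le n\le(1-\delta)c$, then Theorem \ref{det} and the inequality of arithmetic and geometric means give $\Delta/n\ge e^{-2Cr/\eps}$. This completes the proof of Theorem \ref{before}. For the rest of Theorem \ref{after} we need one more estimate on the line.

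\begin{lemma}\label{large}
For every $L\ge1$ there is $C_L$ such that $F_\tau(A,B)\ge L\tau c$ whenever $A,B\subset\R$ and $\tau\ge C_L(1+c)$.
\end{lemma}

\begin{proof}
Rescale so that $|A|=1/(16L)$. By \eqref{sigma} there is $w\in[1,2]$ with $\sigma_A^2(w)\le24|A|$ and $\sigma_B^2(1/w)\le24|B|$. We use the notation of Lemma \ref{fold}(a). The inequalities of Cauchy--Schwarz and Markov give $\frac1{400L}\le|E_1|\le\frac14$.

The number $N=\#\Lambda_\xi$ has mean $m\in[8Lc,16Lc]$, and $\int_0^1N^2d\xi\le m(m+48)$. So the integral of $N$ over the set $\{N\le2(m+48)\}$ is at least $m/2$. On this set, by \eqref{turan1}, all $N$ eigenvalues for the pair $(E_1,\Lambda_\xi)$ are at least $e^{-\tau/2}$ if $C_L$ is large. Therefore $F_\tau(E_1,\Lambda_\xi)\ge N\tau/2-N\tau/4$ there. Lemma \ref{fold}(a) gives $F_\tau(A,B)\ge m\tau/8\ge L\tau c$.
\end{proof}

Let $(1+\delta)c\le n\le2c$. Take $L=2\cdot8^{d-1}$ and $\tau=C_L(1+2^{d-1}r)$. Lemmas \ref{tensor} and \ref{large} give $F_\tau(A,B)\ge2\tau c$, so $\Delta\ge ce^{-\tau}$ by \eqref{transfer}. As $\tau\lesssim r$, Theorem \ref{after} follows.

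\section{Concluding remarks}\label{secend}
The main question left by this work is whether \eqref{extremal} holds for $n=o(c)$ in all dimensions. For $n=1$ this is the conjecture from \cite{Jam}. Our method controls the sum of the numbers $-\log(1-\lambda_n)$, and so it cannot exclude that a few of them are much larger than the average.

It would also be interesting to find the best constants in Theorems \ref{det} and \ref{gen} as $c\to\infty$. For $d=1$ it is natural to guess that they are attained by intervals. The second case in the proof of \eqref{oned} gives some support to this, since for sets that are far from intervals it gains a power of $c/|t|$.

\end{document}
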